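\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\convd}{\xrightarrow{\,d\,}}
\newcommand{\convp}{\xrightarrow{\,p\,}}

\title{Gibbs partitions: necessary and sufficient conditions\\ for the phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study critical and supercritical Gibbs partitions with regularly varying outer weights and arbitrary aperiodic inner weights. We give necessary and sufficient conditions for the dense phase and for the dilute phase. As a consequence, the only possible scaling limits of the ranked component sizes are Poisson--Dirichlet laws and mixtures of the two trivial limits. We characterise the convergent phase for a class of component laws that includes all laws with finite mean. For regularly varying inner weights we complete the phase diagram, for all real exponents and all slowly varying factors.
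\end{abstract}

\section{Introduction}

A Gibbs partition splits a total mass $n$ into a random number $N_n$ of components. An outer weight sequence biases the number of components and an inner one biases their sizes. The model, known in analytic combinatorics as a composition scheme, describes the blocks of maps, the trees of forests and the excursions of lattice paths~\cite{BFSS,BKW,Pit}.

After tilting, a critical or supercritical scheme is given by outer weights $q(\ell)=L_v(\ell)\ell^{-b}$ and a probability law $p_k=\P(X=k)$. Stufler~\cite{S24} described a dense, a convergent, a mixture and a dilute phase, building on~\cite{Blo}. In the critical case he gave sufficient conditions, in which $(p_k)$ varies regularly with index $-a$, and several boundary exponents were left open. Since then, Bosio, Kuba and Stufler~\cite{BKS} have treated $a=1$, $b<2$, and Baeriswyl and Stufler~\cite{BS} have treated the Cauchy case $a=2$, $b>1$. Poisson--Dirichlet limits in the dilute phase were obtained in~\cite{S23,S26}. These works start from regularity assumptions on the inner weights. We drop such assumptions and ask exactly when each phase occurs.

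\paragraph*{The dense case}
Theorem~\ref{te:dense} shows that the largest component is $o_p(n)$ if and only if $\E[\min(X,x)]$ varies slowly and one explicit sum is negligible. The number of components is linear in $n$ if and only if
\[
\E[X]<\infty\qquad\text{and}\qquad \sum_{1\le r\le n/2} r\,q(r)\,p_{n-r}=o(q(n)).
\]
For $b>2$ this just says $p_n=o(q(n))$. For $1<b<2$ that simpler condition is not enough. The local limit theorems of~\cite[Thm.~3.1]{S24} and~\cite{BS} hold throughout the dense phase, as soon as $X$ is attracted to a stable law. We also find the exact range in which the components are asymptotically independent. Outside the dense phase, a finite mean still rules out more than $\lfloor b\rfloor$ macroscopic components.

\paragraph*{The convergent case}
Theorem~\ref{te:conv} characterises the convergent phase by subexponentiality together with finitely many explicit conditions, one for each possible number of large components. It applies whenever $X$ has finite mean or a regularly varying tail of negative index.

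\paragraph*{The dilute case}
Theorem~\ref{te:dilute} shows that any non-trivial scaling limit of the component sizes \emph{forces} the tail of $X$ to vary regularly, and that the limit is then a Poisson--Dirichlet law. It gives a necessary and sufficient condition for this to happen.

\paragraph*{The mixture case}
Theorem~\ref{te:diagram} treats regularly varying inner weights. Together with~\cite{S18,BKS} it covers every pair of real exponents.

\paragraph*{Weighted renewal theory}
The partition function is a weighted renewal mass function. For finite mean, sufficient conditions for its expected asymptotics are given in~\cite{EMO,Lin,BB}, and~\cite{BB} also has necessary ones for finite variance and locally regularly varying tails. For infinite mean see~\cite{AA}. Our condition~\eqref{eq:D} extends that of Caravenna and Doney~\cite{CD} for the strong renewal theorem. Given a regularly varying tail of index in $]-1,0[$, Doney~\cite{Don} stated its weighted form as a criterion for the asymptotics of the partition function, omitting the details of the proof. That part of Theorem~\ref{te:dilute} is therefore not new.

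We use a downward induction over polynomial weights, as in~\cite{CD}. We drive it by the classical identity for size-biased sampling~\cite{Pit} instead of local large deviation bounds. Regular variation is derived from a differential relation modelled on Lukacs's characterisation of the gamma law~\cite{Luk}.

\subsection*{Further research directions}
Unlike the dense and dilute criteria, our criterion for the convergent phase carries a hypothesis on $X$. We do not characterise that phase for laws with infinite mean whose truncated mean is irregular, or whose tail varies slowly while $(p_k)$ is irregular.

\subsection*{Plan of the paper}
Section~\ref{sec:prel} introduces the model. Section~\ref{sec:main} states the results and Section~\ref{sec:proofs} proves them.

\section{Preliminaries}\label{sec:prel}

\subsection{The Gibbs partition model}

Let $V(z)=\sum_{\ell\ge1}v_\ell z^\ell$ and $W(z)=\sum_{k\ge0}w_kz^k$ have non-negative coefficients and radii of convergence $\rho_v,\rho_w$. Set $u_n=[z^n]V(W(z))$. We identify the Gibbs partition with its tuple of component sizes $P_n=(K_1,\dots,K_{N_n})$, which has the law
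\[
\P(P_n=(k_1,\dots,k_\ell))=v_\ell w_{k_1}\cdots w_{k_\ell}/u_n,\qquad k_1+\dots+k_\ell=n.
\]
The ranked sizes are $K_{(1)}\ge K_{(2)}\ge\dots$, padded with zeros. We let $K_n^*$ denote a \emph{size-biased pick}, which equals $K_i$ with conditional probability $K_i/n$.

The following assumptions are in force throughout.
\begin{enumerate}[\quad({A}1)]
\item We have $0<\rho_v<\infty$ and $v_\ell=L_v(\ell)\ell^{-b}\rho_v^{-\ell}$ for large $\ell$, with $b\in\mathbb R$ and $L_v$ slowly varying.
\item We have $\rho_w>0$ and $w_0<\rho_v\le W(\rho_w)$. The support of $(w_k)$ lies in no progression $c+d\mathbb Z$ with $d\ge2$.
\end{enumerate}
Thus the scheme is critical ($W(\rho_w)=\rho_v$) or supercritical. The support condition is needed for local limit theorems: if all sizes are odd, then $N_n$ has the parity of $n$.

Let $\rho$ solve $W(\rho)=\rho_v$. Set $q_\ell=v_\ell\rho_v^\ell$ and $q(x)=L_v(x)x^{-b}$, where we take $L_v$ locally bounded away from $0$ and $\infty$. Let $X,X_1,X_2,\dots$ be independent with law $p_k=w_k\rho^k/\rho_v$, and let $S_\ell=X_1+\dots+X_\ell$. Then
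\[
Z_n:=u_n\rho^n=\sum_{\ell\ge1}q_\ell\,\P(S_\ell=n)
\]
is finite, and positive for large $n$.

\subsection{Notation}

We set $\mu=\E[X]\in\,]0,\infty]$ and
\[
\mu(x)=\E[\min(X,x)],\qquad m(x)=\frac{x}{\mu(x)},\qquad B_n=\frac{q(m(n))}{\mu(n)},\qquad H(x)=\sum_{\ell\le x}\ell q_\ell,
\]
with $m(0)=m(1)$ and $B_0=B_1$. The function $m$ is non-decreasing and unbounded. We write $(R_\alpha)$ for the property that $m$ varies regularly with index $\alpha$. So $(R_1)$ says that $\mu(x)$ varies slowly, which is the case if $\mu<\infty$. For $0\le\alpha<1$, property $(R_\alpha)$ says that $\P(X>x)$ varies regularly with index $-\alpha$. Our central condition is
\begin{equation}\label{eq:D}
\lim_{\eta\downarrow0}\limsup_{n\to\infty}\frac1{B_n}\sum_{0\le r\le\eta n}p_{n-r}\,m(r)B_r=0.\tag{D}
\end{equation}

We compare $P_n$ with two models. Let $G_n=\sum_{\ell\ge0}\P(S_\ell=n)$ for $n\in\mathbb Z$. The \emph{renewal bridge} $\Pi_n$ equals a tuple $(k_1,\dots,k_\ell)$ of sum $n$ with probability $p_{k_1}\cdots p_{k_\ell}/G_n$.

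For $x\le\infty$ with $0<H(x)<\infty$, let $\hat N(x)$ be independent of $(X_i)$ with $\P(\hat N(x)=\ell)=\ell q_\ell/H(x)$ for $\ell\le x$. The tuple $\Xi_n(x)$ is obtained by inserting $n-S_{\hat N(x)-1}$ at a uniform position into $(X_1,\dots,X_{\hat N(x)-1})$. This model is taken from~\cite{S24} for $x=\infty$ and from~\cite{BS} for finite $x$.

Unspecified limits are for $n\to\infty$, and $c,C$ denote positive constants. The Potter bounds, Karamata's theorems and the monotone density theorem are used as in~\cite[Ch.~1]{BGT}.

\section{Main results}\label{sec:main}

\subsection{The dense case}

\begin{theorem}\label{te:dense}
The following are equivalent.
\begin{enumerate}[\qquad i)]
\item $K_{(1)}/n\convp0$.
\item The function $\mu(x)$ varies slowly and $\sum_{0\le r\le n/2}p_{n-r}\,m(r)B_r=o(B_n)$.
\end{enumerate}
In this case
\[
Z_n\sim B_n,\qquad N_n/m(n)\convp1,\qquad \dtv(P_n,\Pi_n)\to0.
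\]
Moreover, each of the following is equivalent to i) holding together with $\mu<\infty$.
\begin{enumerate}[\qquad i)]\setcounter{enumi}{2}
\item The sequence $n/N_n$ is stochastically bounded.
\item We have $\mu<\infty$ and $\sum_{1\le r\le n/2}rq(r)p_{n-r}=o(q(n))$.
\end{enumerate}
If $H(\infty)<\infty$, in particular if $b>2$, then iv) is equivalent to $p_n=o(q(n))$.
\end{theorem}

We call the partition \emph{dense} if i) holds. Supercritical schemes satisfy iv), since $p_n$ then decays exponentially.

\begin{remark}
For $1<b<2$, the conditions $\mu<\infty$ and $p_n=o(q(n))$ do not imply iv). Fix $0<t<b-1$. For large $k$ let $p_k=q(k)/\log k$ on the intervals $[2^i-2^{ti},2^i]$, and $p_k=0$ elsewhere. Then $\mu<\infty$, but at $n=2^i$ the sum in iv) is at least $n^{t(2-b)+o(1)}q(n)$.
\end{remark}

Suppose now that $X$ is attracted to a stable law of index $\gamma\in[1,2]$. Then $(S_\ell-\ell\kappa_\ell)/a_\ell\convd Y$ for a sequence $a_\ell$ of index $1/\gamma$, with $\kappa_\ell=\mu$ if $\gamma>1$ and $\kappa_\ell=\mu(a_\ell)$ if $\gamma=1$. Let $g$ be the density of $Y$, and set $\sigma_n=a_{\lfloor m(n)\rfloor}$ and $\mu_n=\kappa_{\lfloor m(n)\rfloor}$.

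\begin{theorem}\label{te:llt}
If $X$ is as above and the partition is dense, then for every $\delta>0$
\begin{equation}\label{eq:llt}
\sup_{\ell\ge\delta m(n)}\left|\frac{\sigma_n}{\mu_n}\P(N_n=\ell)-g\Big(\frac{n-\ell\mu_n}{\sigma_n}\Big)\right|\to0.
\end{equation}
If the partition is not dense, then \eqref{eq:llt} still holds for the law conditioned on $N_n>m(n)/2$.
\end{theorem}

\begin{proposition}\label{pro:indep}
If the partition is dense and $\mu<\infty$, then uniformly in $j\ge1$
\[
\dtv\big((K_1,\dots,K_{\min(j,N_n)}),(X_1,\dots,X_j)\big)=\P(S_j>n)+o(1).
\]
\end{proposition}

In the setting of Theorem~\ref{te:llt} with $\gamma>1$, take $j=\lfloor n/\mu\rfloor-s_n$ with $s_n\ge0$. The distance then tends to zero if and only if $s_n/\sigma_n\to\infty$. Sufficiency is announced in the introduction of~\cite{S24}. The lemma proved there gives some $s_n=o(n)$, and $s_n\gg n^{3/4}$ under moment conditions.

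\begin{corollary}\label{co:giants}
If $\mu(x)$ varies slowly and $j=\max(\lfloor b\rfloor,0)$, then $K_{(j+1)}/n\convp0$. For each non-integer $b>1$ there is a law with $\mu<\infty$ for which $K_{(j)}/n\convp1/j$ along a subsequence.
\end{corollary}

\subsection{The convergent case}

Following~\cite{S24}, we call the partition \emph{convergent} if $H(\infty)<\infty$ and $\dtv(P_n,\Xi_n(\infty))\to0$. We call $(p_n)$ \emph{subexponential} if $p_n>0$ for large $n$, $p_{n-1}\sim p_n$ and $\P(S_2=n)\sim2p_n$. Under $(R_\alpha)$ with $0<\alpha\le1$ we set
\[
J=\max(1,\lfloor b+1/\alpha\rfloor),\qquad
T_n^{(j)}(M)=\sum_{r\ge M}m(r)^jB_r\,\P\Big(S_j=n-r,\ X_1,\dots,X_j>\frac r{2J}\Big).
\]
In particular $T_n^{(0)}(M)=B_n$ for $n\ge M$.

\begin{theorem}\label{te:conv}
Suppose that $H(\infty)<\infty$ and that $(R_\alpha)$ holds for some $0<\alpha\le1$. The partition is convergent if and only if $(p_n)$ is subexponential and
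\begin{equation}\label{eq:T}
\lim_{M\to\infty}\limsup_{n\to\infty}T_n^{(j)}(M)/p_n=0,\qquad 0\le j\le J.
\end{equation}
If $\max_{n/2\le k\le n}p_k=O(p_n)$, then \eqref{eq:T} is equivalent to $B_n=o(p_n)$.
\end{theorem}

\subsection{The dilute case}

For $0<\alpha<1$ let $Y_\alpha$ have Laplace transform $\exp(-\Gamma(2-\alpha)s^\alpha)$ and density $g_\alpha$. Set $Y_1=1$ and $c_{\alpha,b}=\alpha\E[Y_\alpha^{\alpha(b-1)}]$. For $\alpha<1$ this constant is finite if and only if $b<2$.

\begin{theorem}\label{te:dilute}
The following are equivalent.
\begin{enumerate}[\qquad i)]
\item $K_n^*/n\convd\beta$ for some random variable $\beta$ with $\P(0<\beta<1)>0$.
\item The tail $\P(X>x)$ varies regularly with index $-\alpha$ for some $0<\alpha<1$, and \eqref{eq:D} holds.
\end{enumerate}
In this case $b<2$, $Z_n\sim c_{\alpha,b}B_n$, and $(K_{(i)}/n)_{i\ge1}$ converges in distribution to the Poisson--Dirichlet law $\mathrm{PD}(\alpha,\alpha(1-b))$. Furthermore, with $f(x)=x^{-b-1/\alpha}g_\alpha(x^{-1/\alpha})/c_{\alpha,b}$, we have for every $\delta>0$
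\begin{equation}\label{eq:lltdil}
\sup_{\ell\ge\delta m(n)}\big|m(n)\P(N_n=\ell)-f(\ell/m(n))\big|\to0.
\end{equation}
\end{theorem}

If $(K_{(i)}/n)_{i\ge1}$ converges in distribution, then so does $K_n^*/n$. Hence, whatever the inner weights, such a limit is either $\mathrm{PD}(\alpha,\alpha(1-b))$ or a mixture of $(0,0,\dots)$ and $(1,0,0,\dots)$.

\subsection{The mixture case and the complete phase diagram}

Let $w_k=L_w(k)k^{-a}\rho_w^{-k}$ for large $k$, with $a\in\mathbb R$ and $L_w$ slowly varying. Subcritical schemes, which (A2) excludes, are convergent by~\cite{S18}. Supercritical schemes are dense. In the critical case $a\ge1$, and the corner $a=1$, $b<2$ is settled in~\cite{BKS}. The next theorem covers all other cases.

\begin{theorem}\label{te:diagram}
Let the scheme be critical with $(w_k)$ as above. Set $A_n=p_nH(m(n))$.
\begin{enumerate}[\qquad i)]
\item If $b<2$ and $a\ge2$, then the partition is dense.
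\item If $b<2$ and $1<a<2$, then the statements of Theorem~\ref{te:dilute} hold with $\alpha=a-1$.
\item If $b\ge2$ and $1\le a<2$, then $Z_n\sim A_n$ and $\dtv(P_n,\Xi_n(m(n)))\to0$.
\item If $b\ge2$ and $a\ge2$, then $Z_n\sim A_n+B_n$. Up to $o(1)$ in total variation, $P_n$ is distributed as $\Pi_n$ with probability $B_n/(A_n+B_n)$ and as $\Xi_n(m(n))$ otherwise.
\end{enumerate}
\end{theorem}

For $b\ge2$ the tuple $\Xi_n(m(n))$ has a component of size $n-o_p(n)$. If $H(\infty)<\infty$, then it is $o(1)$-close to $\Xi_n(\infty)$ in total variation. Otherwise $b=2$, and $H(\hat N(m(n)))/H(m(n))$ is asymptotically uniform on $[0,1]$. Comparing the indices of $A_n$ and $B_n$ gives the following diagram, in which a mixture may be degenerate.

\begin{center}
\begin{tabular}{c|cccc}
 & $a=1$ & $1<a<2$ & $a=2$ & $a>2$\\ \hline
$b<2$ & one giant~\cite{BKS} & dilute & dense & dense\\
$b=2$ & one giant & one giant & mixture & dense\\
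$b>2$ & convergent & convergent & convergent & \begin{tabular}{@{}c@{}}dense if $b<a$, mixture if $b=a$,\\ convergent if $b>a$\end{tabular}
\end{tabular}
\end{center}

Many entries are known from~\cite{S24,BS}. Relative to these works, the theorem adds $b\le1$ for $a>1$, the line $b=2$ for $1\le a<2$ with arbitrary slowly varying factors, and $b>2$ for $a=1$. We note that the constant $p$ in the mixture theorem of the arXiv version of~\cite{S24} is the limit of $B_n/A_n$. The limiting probability of the dense part is therefore $p/(1+p)$.

\section{Proofs of main results}\label{sec:proofs}

\subsection{Size-biasing and renewal estimates}

We abbreviate $m=m(n)$. For $x>0$ and $0<\eta\le1$ we have
\begin{equation}\label{eq:elem}
\sum_{k\le n}kp_k\le\frac nm,\quad m(\eta x)\ge\eta m(x),\quad \P(S_\ell\ge x)\le\frac{\ell}{m(x)},\quad \P(S_\ell\le y)\le e^{y/x-\ell/(2m(x))}.
\end{equation}
The third bound is Markov's inequality for $\sum_i\min(X_i,x)$. The fourth is Chernoff's bound, using $1-e^{-t}\ge\min(t,1)/2$.

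Under $(R_\alpha)$, the monotone density theorem and Karamata's Tauberian theorem give
\begin{equation}\label{eq:kar}
m(x)\P(X>x)\to1-\alpha\quad(x\to\infty),\qquad 1-\E[e^{-sX}]\sim\frac{\Gamma(2-\alpha)}{m(1/s)}\quad(s\downarrow0).
\end{equation}
For $\alpha>0$ it follows that $S_\ell/n\convd x^{1/\alpha}Y_\alpha$ whenever $\ell/m\to x\in\,]0,\infty[$.

We use two known results. First, $(R_1)$ implies
\begin{equation}\label{eq:renewal}
G_n\sim1/\mu(n).
\end{equation}
This is due to~\cite{EFP} for $\mu<\infty$, to~\cite{Eri} for regularly varying tails, and to~\cite{Uch} in general. Second, if $(S_\ell-b_\ell)/a_\ell$ converges to a stable law with density $g$, then Gnedenko's theorem~\cite[Thm.~4.2.1]{IL} gives
\begin{equation}\label{eq:gne}
\sup_k\big|a_\ell\P(S_\ell=k)-g((k-b_\ell)/a_\ell)\big|\to0\qquad(\ell\to\infty).
\end{equation}
Splitting $S_\ell$ into two halves and using \eqref{eq:elem}, we then also have
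\begin{equation}\label{eq:exp}
\P(S_\ell=n)\le\P(S_{\lceil\ell/2\rceil}\le n)\sup_k\P(S_{\lfloor\ell/2\rfloor}=k)\le Ca_\ell^{-1}e^{-\ell/(4m)}.
\end{equation}

For $j\ge0$ and a set $I$ of reals, define
\[
q^{(j)}_\ell=\frac{(\ell+j)!}{\ell!}q_{\ell+j},\qquad Z_n^{(j)}(I)=\sum_{\ell\in I}q_\ell^{(j)}\P(S_\ell=n),\qquad B_n^{(j)}=m(n)^jB_n.
\]
We omit $I$ when it contains all $\ell\ge0$, and we omit $j$ when $j=0$. Since $q_\ell^{(j)}\sim\ell^jq(\ell)$, everything we prove for the outer weights $q$ also applies to $q^{(j)}$, with exponent $b-j$.

The \emph{$j$-weight} of a tuple $(k_1,\dots,k_\ell)$ is $q_\ell^{(j)}p_{k_1}\cdots p_{k_\ell}$, and its \emph{size} is $\sum_ik_i$. We have $\ell q_\ell^{(j)}=q_{\ell-1}^{(j+1)}$. So the tuples with one marked coordinate of value $k$ and a given remainder have total $j$-weight equal to $p_k$ times the $(j+1)$-weight of the remainder. Marking a coordinate $k$ with probability $k/n$ yields
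\begin{equation}\label{eq:sb}
Z_n^{(j)}(I)=\frac1n\sum_{k=1}^nkp_kZ_{n-k}^{(j+1)}(I-1),\qquad \P(K_n^*=k)=\frac{kp_kZ^{(1)}_{n-k}}{nZ_n}.
\end{equation}
Given $K_n^*=k$, the remainder is the Gibbs partition of $n-k$ with outer weights $q^{(1)}$. Splitting the sum at $r=n-k=\eta n$ and using \eqref{eq:elem} gives, for $0<\eta\le1/2$,
\begin{equation}\label{eq:key}
Z_n^{(j)}([0,y])\le\sum_{0\le r\le\eta n}p_{n-r}Z_r^{(j+1)}([0,y-1])+\frac1m\max_{\eta n<r<n}Z_r^{(j+1)}([0,y]).
\end{equation}

For the rest of this subsection we assume $(R_\alpha)$ with $0<\alpha\le1$. Let $\lambda(\mathrm dx)=x^{-1/\alpha}g_\alpha(x^{-1/\alpha})\dd x$ if $\alpha<1$, and let $\lambda$ be the unit mass at $1$ if $\alpha=1$. Then $\int_0^\infty x^{-b}\lambda(\mathrm dx)=c_{\alpha,b}$. We call $j$ \emph{good} if
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}Z_n^{(j)}([0,\delta m])/B_n^{(j)}=0.
\]

\begin{lemma}\label{le:bulk}
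\begin{enumerate}[a)]
\item For $j\ge0$ and $0<x_1<x_2\le\infty$, both different from $1$,
\[
Z_n^{(j)}(]x_1m,x_2m])/B_n^{(j)}\to\int_{x_1}^{x_2}x^{j-b}\lambda(\mathrm dx)<\infty.
\]
\item Every $j\ge J$ is good.
\item If $\alpha=1$, then the law of $P_n$ given $N_n>m/2$ is $o(1)$-close to that of $\Pi_n$ in total variation.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha<1$ and choose $a_\ell$ with $m(a_\ell)\sim\ell$. By \eqref{eq:gne},
\begin{equation}\label{eq:dilloc}
n\P(S_\ell=n)=x^{-1/\alpha}g_\alpha(x^{-1/\alpha})+o(1)
\end{equation}
uniformly for $x=\ell/m$ in compact subsets of $]0,\infty[$. This gives a) for finite $x_2$, and \eqref{eq:exp} with the Potter bounds controls large $x$. For $j\ge J$ we have $j-b-1/\alpha>-1$. Hence $Z_n^{(j)}([0,\delta m])\le C\sum_{1\le\ell\le\delta m}q_\ell^{(j)}/a_\ell$, which by Karamata's theorem is asymptotic to a constant times $\delta^{j-b-1/\alpha+1}B_n^{(j)}$. This is b).

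Let $\alpha=1$. For each integer $L\ge0$ we have $\sum_{\ell\ge L}\P(S_\ell=n)=\E[G_{n-S_L}]$. If $L=\lceil xm\rceil$ with $0<x<1$, then $S_L/n\convp x$. So by \eqref{eq:renewal} this sum is at least $(1-o(1))G_n$.

If $S_\ell=n$ and $\ell\ge2L$, then one of the first two blocks of $L$ steps has sum at most $n/2$. Thus
\[
\sum_{\ell\ge2L}\P(S_\ell=n)\le2\E[G_{n-S_L};S_L\le n/2]\le CG_n\P(S_L\le n/2).
\]
For $L=\lfloor xm/2\rfloor$ this is $o(G_n)$ for each fixed $x>1$. By \eqref{eq:elem} it is also at most $CG_ne^{-x/4}$, uniformly in $x\ge1$. So $\Pi_n$ has length $(1+o_p(1))m$, and summing over dyadic ranges of $\ell/m$ with the Potter bounds gives a).

For $j\ge J$ we have $j>b$. Hence $Z_n^{(j)}([0,\delta m])\le G_n\max_{\ell\le\delta m}q_\ell^{(j)}\sim\delta^{j-b}B_n^{(j)}$, which is b). Finally, a tuple $\mathbf k$ of size $n$ and length $(1+o(1))m$ has $0$-weight $(1+o(1))B_n\P(\Pi_n=\mathbf k)$. As $Z_n(]m/2,\infty[)\sim B_n$, this gives c).
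\end{proof}

For each $j$ there is consequently an $r_0$ with
\begin{equation}\label{eq:two}
Z_r^{(j)}(]m(r)/2,2m(r)])\ge cB_r^{(j)}\quad(r\ge r_0),\qquad\text{and}\qquad Z_r^{(j)}\le CB_r^{(j)}\quad(r\ge0)\ \text{ if $j$ is good.}
\end{equation}

\begin{lemma}\label{le:spread}
Fix $j\ge0$ and $\eta>0$. The tuples of size $n$ whose $J$ largest coordinates sum to at most $(1-\eta)n$ have total $j$-weight at most $CB_n^{(j)}$.
\end{lemma}

\begin{proof}
Remove $J$ size-biased picks one after the other. The remaining size never falls below $\eta n$. So, as in \eqref{eq:sb}, each removal contributes a factor of at most $\sum_{k\le n}kp_k/(\eta n)\le1/(\eta m)$. The total weight is therefore at most $(\eta m)^{-J}\max_{\eta n\le r\le n}Z_r^{(j+J)}$. Since $j+J$ is good, \eqref{eq:two} completes the proof.
\end{proof}

\begin{proposition}\label{pro:D}
\begin{enumerate}[a)]
\item Suppose that \eqref{eq:D} holds. Then every $j\ge0$ is good, $c_{\alpha,b}<\infty$, and $Z_n^{(j)}\sim c_{\alpha,b-j}B_n^{(j)}$. Moreover, $K_n^*/n$ converges in distribution to $\mathrm{Beta}(1-\alpha,\alpha(2-b))$ if $\alpha<1$, and to $0$ if $\alpha=1$.
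\item Condition \eqref{eq:D} holds if $Z_n=O(B_n)$ and
\[
\lim_{\eta\downarrow0}\limsup_{n\to\infty}\P\big(K_n^*\ge(1-\eta)n,\ N_n\le2m(\eta n)+1\big)=0.
\]
\item Condition \eqref{eq:D} holds if $\alpha=1$ and $b<1$. It also holds if $b<2$ and $p_n=O(\mu(n)/n^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) Since $B_r^{(j+1)}\le m^jB_r^{(1)}$ for $r\le n$, condition \eqref{eq:D} for $q$ implies \eqref{eq:D} for each $q^{(j)}$. Suppose that $j+1$ is good, and apply \eqref{eq:key} with $y=\delta m$. By \eqref{eq:two} and \eqref{eq:D}, the first term is at most $\epsilon B_n^{(j)}$ for large $n$, once $\eta$ is small enough.

Fix such an $\eta$. In the second term we have $\delta m\le(\delta/\eta)m(r)$ and $B_r^{(j+1)}\le C_\eta mB_n^{(j)}$. Since $j+1$ is good, this term is also at most $\epsilon B_n^{(j)}$ for large $n$, once $\delta$ is small enough. So $j$ is good. By downward induction from Lemma~\ref{le:bulk}~b), all $j\ge0$ are good.

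In particular $Z_n^{(j)}=O(B_n^{(j)})$. Lemma~\ref{le:bulk}~a) now gives $c_{\alpha,b-j}<\infty$ and the stated asymptotics. Next, write
\[
\P(K_n^*=k)=\frac{kp_k}{\mu(n)}\cdot\frac{Z^{(1)}_{n-k}}{mZ_n}.
\]
By \eqref{eq:kar}, the first factors summed over $k\le xn$ tend to $\alpha x^{1-\alpha}$ for $0<x\le1$. The second factor equals $(c+o(1))(1-k/n)^{\alpha(2-b)-1}$ uniformly for $k\le(1-\eta)n$. Finally,
\[
\P(K_n^*\ge(1-\eta)n)\le CB_n^{-1}\sum_{0\le r\le\eta n}p_{n-r}B_r^{(1)},
\]
which is small by \eqref{eq:D}. This identifies the limit of $K_n^*/n$.

b) By \eqref{eq:sb} and \eqref{eq:two}, for $\eta\le1/2$ the probability in b) is at least $cZ_n^{-1}\sum_{r_0\le r\le\eta n}p_{n-r}B_r^{(1)}$, with $c$ independent of $\eta$. This gives \eqref{eq:D} without the terms $r<r_0$. The term $r=r_0$ shows that $p_n=o(B_n)$, so those terms are negligible too.

c) The sequence $B_r^{(1)}$ has index $\alpha(2-b)-1$. In the first case this index is positive. The sum in \eqref{eq:D} is then at most $CmB_n\P(X\ge n/2)$, which is $o(B_n)$ by \eqref{eq:kar}. In the second case the index exceeds $-1$. By Karamata's theorem the sum is then at most $C\eta^{\alpha(2-b)}B_n$ for large $n$.
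\end{proof}

\subsection{Generating functions}

Here we make no assumption on $X$ beyond (A2). For $s>0$ set
\[
\varphi(s)=\E[e^{-sX}],\qquad\Phi(s)=-\varphi'(s),\qquad\Psi(s)=\sum_{r\ge0}Z_r^{(1)}e^{-sr},\qquad\chi(s)=\frac{s\Phi(s)}{1-\varphi(s)}.
\]
We have $0<\chi\le1$, since $te^{-t}\le1-e^{-t}$. Superscripts on $\Phi$ and $\Psi$ denote derivatives.

\begin{lemma}\label{le:gf}
As $s\downarrow0$ we have
\begin{equation}\label{eq:psi}
-s\Psi'(s)/\Psi(s)=(\max(2-b,0)+o(1))\chi(s).
\end{equation}
If $\mu=\infty$ and $K_n^*/n\convd\beta$, then for all $i,j\ge0$
\begin{equation}\label{eq:eij}
\frac{\Phi^{(i)}(s)\Psi^{(j)}(s)}{(\Phi\Psi)^{(i+j)}(s)}\to e_{ij}:=\E[\beta^i(1-\beta)^j].
\end{equation}
\end{lemma}

\begin{proof}
Let $Q(t)=\sum_\ell q_\ell t^\ell$, so that $\Psi=Q'\circ\varphi$. The function $H$ varies regularly with index $\max(2-b,0)$. By Karamata's Tauberian theorem and the monotone density theorem, $(1-t)Q''(t)/Q'(t)\to\max(2-b,0)$ as $t\uparrow1$. This is \eqref{eq:psi}.

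By \eqref{eq:sb},
\[
(-1)^{i+j}\Phi^{(i)}(s)\Psi^{(j)}(s)=\sum_{n\ge1}n^{i+j+1}Z_ne^{-sn}\,\E\big[(K_n^*/n)^i(1-K_n^*/n)^j\big].
\]
The same series without the expectation equals $(-1)^{i+j}(\Phi\Psi)^{(i+j)}(s)$. It diverges as $s\downarrow0$, because $\Phi(s)\to\mu=\infty$. So bounded $n$ contribute negligibly, and \eqref{eq:eij} follows.
\end{proof}

\subsection{The dense case}

\begin{proof}[Proof of Theorem~\ref{te:dense}]
Under $(R_1)$, the terms $\eta n<r\le n/2$ of the sum in ii) total at most $C_\eta mB_n\P(X\ge n/2)=o(B_n)$. So ii) is equivalent to $(R_1)$ together with \eqref{eq:D}. Also, i) is equivalent to $K_n^*/n\convp0$, since $\P(K_n^*\ge\epsilon n)\ge\epsilon\P(K_{(1)}\ge\epsilon n)$. Proposition~\ref{pro:D}~a) and Lemma~\ref{le:bulk} thus show that ii) implies i) and the three displayed limits.

Assume i). We first show $(R_1)$, which is clear if $\mu<\infty$. If $\mu=\infty$, then \eqref{eq:eij} holds with $e_{10}=0$ and $e_{01}=1$. Hence $\Phi'/\Phi=o(\Psi'/\Psi)$, and $s\Phi'(s)/\Phi(s)\to0$ by \eqref{eq:psi}. So $\Phi$ varies slowly at $0$, and so does
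\[
\frac1s\int_0^s\Phi(t)\dd t=\frac{1-\varphi(s)}s=\int_0^\infty e^{-sx}\dd\mu(x).
\]
Karamata's Tauberian theorem gives $(R_1)$. With probability tending to one, the $J$ largest components sum to at most $n/2$. Lemma~\ref{le:spread} yields $Z_n=O(B_n)$, and Proposition~\ref{pro:D}~b) yields \eqref{eq:D}. Thus i) implies ii).

If $\mu<\infty$, then $m(r)\sim r/\mu$ and $B_r\sim\mu^{b-1}q(r)$. The term $r=1$ in iv) gives $p_n=o(q(n))$, which takes care of the term $r=0$ in ii). So iv) is equivalent to ii) together with $\mu<\infty$, and it implies iii).

Assume iii), and choose $\delta>0$ with $\P(N_n>\delta n)\ge1/2$ for large $n$. Suppose that $\mu=\infty$, and fix $x$ with $\delta\mu(x)\ge4$. By \eqref{eq:elem}, $\P(S_\ell\le n)\le e^{-\ell/(4m(x))}$ for $\ell>\delta n$. Hence $Z_n\le2Z_n(]\delta n,\infty[)$ decays exponentially. Fix $r$ with $Z_r^{(1)}>0$. By \eqref{eq:sb} we have $(n-r)p_{n-r}Z_r^{(1)}\le nZ_n$. So $p_n$ decays exponentially, contradicting $\mu=\infty$.

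Thus $\mu<\infty$, and $Z_n\le2Z_n(]\delta n,\infty[)=O(B_n)$ by Lemma~\ref{le:bulk}~a). The second hypothesis of Proposition~\ref{pro:D}~b) follows from iii). Hence \eqref{eq:D} holds, and so does iv).

Finally, let $H(\infty)<\infty$ and $p_n=o(q(n))$. Then $\mu<\infty$, and the sum in iv) is at most $o(q(n))\sum_{r\ge1}rq(r)=o(q(n))$. The converse was noted above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:llt}]
Property $(R_1)$ holds, and $a_\ell=o(\ell\kappa_\ell)$. For $\gamma=1$ the latter follows from \eqref{eq:kar}, because $\ell\P(X>a_\ell)$ tends to a positive constant. Thus $S_\ell/(\ell\kappa_\ell)\convp1$. Comparing with $S_{\lfloor m\rfloor}/n\convp1$, we get $\mu_n\sim\mu(n)$ and $\sigma_n=o(n)$.

We claim that
\begin{equation}\label{eq:claim}
\sup_{\ell\ge\delta m}\Big|\frac{q_\ell}{q(m)}\sigma_n\P(S_\ell=n)-g\Big(\frac{n-\ell\mu_n}{\sigma_n}\Big)\Big|\to0.
\end{equation}
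It suffices to consider sequences with $\ell/m\to x\in[\delta,\infty]$. Recall that $g$ is uniformly continuous and vanishes at infinity.

If $x=1$, then $q_\ell\sim q(m)$ and $a_\ell\sim\sigma_n$. Also,
\[
\ell|\kappa_\ell-\mu_n|\le\ell|a_\ell-\sigma_n|\P(X>\min(a_\ell,\sigma_n))=o(\sigma_n)
\]
for $\gamma=1$, while $\kappa_\ell=\mu_n$ for $\gamma>1$. So \eqref{eq:gne} applies. If $x\ne1$ is finite, then both $\ell\kappa_\ell/n$ and $\ell\mu_n/n$ tend to $x$. Both terms in \eqref{eq:claim} then tend to zero, the first by \eqref{eq:gne}. If $x=\infty$, the same holds by \eqref{eq:exp} and the Potter bounds. This proves \eqref{eq:claim}.

Now $\P(N_n=\ell)=q_\ell\P(S_\ell=n)/Z_n$, and $Z_n\sim q(m)/\mu_n$ in the dense case. For the conditioned law, use $Z_n(]m/2,\infty[)\sim q(m)/\mu_n$ instead.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:indep}]
By Theorem~\ref{te:dense} we may replace $P_n$ by $\Pi_n$. The bridge begins with $(k_1,\dots,k_j)$ with probability $p_{k_1}\cdots p_{k_j}G_{n-k_1-\dots-k_j}/G_n$. So the distance equals $\E[\max(1-G_{n-S_j}/G_n,0)]$.

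We have $G_r=0$ for $r<0$, and $G_r\to1/\mu$ as $r\to\infty$. It remains to see that $\sup_j\P(n-M\le S_j\le n)\to0$ for each fixed $M$. This is clear for bounded $j$. For large $j$ it follows from $\sup_k\P(S_j=k)\to0$, which holds as $X$ is not constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:giants}]
Remove $j$ size-biased picks, stopping if the mass is exhausted. Given its size, the remainder is a Gibbs partition with outer weights $q^{(j)}$ and exponent $b-j<1$. It is dense by Proposition~\ref{pro:D}~c), so its largest component is $o_p(n)$.

For the example, fix $1<t<b/j$ and let $n_i=2^{2^i}$. Put $p_{n_i}=n_i^{-t}$ for large $i$, and split the remaining mass between $1$ and $2$. Then $\mu<\infty$. Fix $r$ with $Z_r^{(j)}>0$ and let $n=jn_i+r$.

The tuples with $j$ coordinates equal to $n_i$ have total weight at least $cn^{-jt}$. Consider those with exactly $h<j$ such coordinates. Their other coordinates are at most $n_{i-1}=o(n-hn_i)$. By Lemma~\ref{le:spread}, their total weight is at most $Cn_i^{-ht}B^{(h)}_{n-hn_i}=O(q(n))=o(n^{-jt})$. Hence $\P(K_{(j)}=n_i)\to1$.
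\end{proof}

\subsection{The convergent case}

\begin{proof}[Proof of Theorem~\ref{te:conv}]
Fix a tuple $(k_1,\dots,k_{\ell-1})$ of size $r$ and a position, and insert $n-r$ there. The result has probability $q_\ell p_{n-r}\prod_ip_{k_i}/Z_n$ under $P_n$. Its probability under $\Xi_n(\infty)$ tends to $q_\ell\prod_ip_{k_i}/H(\infty)$. These limits sum to one, and every large $r$ occurs with a positive limit. By Scheff\'e's lemma, the partition is therefore convergent if and only if
\[
p_{n-1}\sim p_n\qquad\text{and}\qquad Z_n\sim H(\infty)p_n.
\]

Suppose it is convergent. Fix $\ell\ge2$ and $k_0$ with $q_\ell p_{k_0}>0$, and put $n'=n+(\ell-2)k_0$. Considering the tuples $(k,n-k,k_0,\dots,k_0)$ in $P_{n'}$, we get
\[
\sum_{M<k<n-M}p_kp_{n-k}\le CZ_{n'}\P(K_{(2)}>M).
\]
As $K_{(2)}$ is stochastically bounded, it follows that $(p_n)$ is subexponential.

So we may assume subexponentiality. Then $\P(S_\ell=n)\sim\ell p_n$ for each $\ell\ge1$, see~\cite[Ch.~4]{FKZ}. Hence the partition is convergent if and only if
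\begin{equation}\label{eq:tight}
\lim_{L\to\infty}\limsup_{n\to\infty}Z_n(]L,\infty[)/p_n=0.
\end{equation}
We show that \eqref{eq:tight} and \eqref{eq:T} are equivalent.

Let $j\le J$ and let $M$ be large. By \eqref{eq:two},
\[
T_n^{(j)}(M)\le C\sum_{r\ge0}Z_r^{(j)}(]m(M)/2,\infty[)\,\P\big(S_j=n-r,\ X_1,\dots,X_j>r/(2J)\big).
\]
The sum is a total weight of tuples of size $n$ and length greater than $m(M)/2$, with $j$ ordered marked coordinates. Each marked coordinate exceeds $1/(2J)$ times the unmarked mass. So fewer than $2J$ unmarked coordinates are at least as large as it is, and it is among the $3J$ largest. A tuple therefore admits at most $(3J)^j$ such markings. Thus $T_n^{(j)}(M)\le CZ_n(]m(M)/2,\infty[)$, and \eqref{eq:tight} implies \eqref{eq:T}.

Conversely, take a tuple of size $n$ with ranked coordinates $k_{(i)}$, and let $r_i=n-k_{(1)}-\dots-k_{(i)}$, with $r_0=n$ in this paragraph. Let $j$ be the least index in $\{0,\dots,J-1\}$ with $k_{(j+1)}\le r_j/(2J)$, and let $j=J$ if there is none. The $j$ largest coordinates all exceed $r_j/(2J)$. Marking them gives
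\[
Z_n(]L,\infty[)\le\sum_{j=0}^J\sum_{r\ge0}y_{j,r}(L)\,\P\big(S_j=n-r,\ X_1,\dots,X_j>r/(2J)\big).
\]
Here $y_{j,r}(L)$ is the $j$-weight of the tuples of size $r$ and length greater than $L-J$ which, if $j<J$, have no coordinate above $r/(2J)$.

We have $y_{j,r}(L)\le CB_r^{(j)}$, by Lemma~\ref{le:spread} for $j<J$ and by \eqref{eq:two} for $j=J$. Therefore
\[
\limsup_{n\to\infty}\frac{Z_n(]L,\infty[)}{p_n}\le\sum_{j=0}^J\Big(j\sum_{r<M}y_{j,r}(L)+C\limsup_{n\to\infty}\frac{T_n^{(j)}(M)}{p_n}\Big).
\]
For fixed $r$ we have $y_{j,r}(L)\to0$ as $L\to\infty$. Letting $L\to\infty$ and then $M\to\infty$ shows that \eqref{eq:T} implies \eqref{eq:tight}.

For the last assertion, let $j\ge1$. On the event in the definition of $T_n^{(j)}$, the largest $X_i$ is at least $n/(3J)$. The extra hypothesis and \eqref{eq:elem} give
\[
T_n^{(j)}(M)\le Cp_n\sum_{r\ge M}B_r^{(j)}\P(X>r/(2J))^{j-1}\le Cp_n\sum_{r\ge M}B_r^{(1)}.
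\]
The last series converges by \eqref{eq:two}, since $\sum_rZ_r^{(1)}=H(\infty)$. So only the condition for $j=0$ remains.
\end{proof}

\subsection{The dilute case}

\begin{proof}[Proof of Theorem~\ref{te:dilute}]
Assume ii). Proposition~\ref{pro:D}~a) gives i), $b<2$ and $Z_n\sim c_{\alpha,b}B_n$. The local limit theorem \eqref{eq:lltdil} follows from \eqref{eq:dilloc} on compact sets, and from \eqref{eq:exp} for large $\ell/m$.

Condition \eqref{eq:D} holds for each $q^{(j)}$. So the fractions of the remaining mass taken by successive size-biased picks converge jointly to independent $\mathrm{Beta}(1-\alpha,\alpha(1-b)+i\alpha)$ variables, $i\ge1$. This is the stick-breaking construction of $\mathrm{PD}(\alpha,\alpha(1-b))$, see~\cite[Ch.~3]{Pit}. The limiting masses sum to one, so the ranked sizes converge as well.

Now assume i). We derive ii) in three steps.

\emph{Step 1: the mean is infinite.} Suppose that $\mu<\infty$. Choose $\eta>0$ with $\P(\eta n<K_n^*<(1-\eta)n)\ge\eta$ for large $n$. By \eqref{eq:sb} and $\sum_{k>\eta n}kp_k\to0$,
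\[
\eta nZ_n\le o(1)\max_{\eta n<r<(1-\eta)n}Z_r^{(1)}.
\]
Fix $k_0\ge1$ with $p_{k_0}>0$. Again by \eqref{eq:sb}, $k_0p_{k_0}Z_r^{(1)}\le(r+k_0)Z_{r+k_0}$. Hence $Z_n\le o(1)\max_{\eta n\le r<n}Z_r$. For every $t>0$ this gives $n^tZ_n\le\max_{r<n}r^tZ_r$ for large $n$, so $n^tZ_n$ is bounded. But $Z_n\ge cq(n)$ for large $n$ by \eqref{eq:two}, a contradiction.

\emph{Step 2: the tail varies regularly.} All $e_{ij}$ in \eqref{eq:eij} are positive. So, as $s\downarrow0$,
\[
\frac{\Phi\Phi''}{(\Phi')^2}=\frac{\Phi''\Psi}{\Phi'\Psi'}\cdot\frac{\Phi\Psi'}{\Phi'\Psi}\to\frac{e_{20}e_{01}}{e_{11}e_{10}}=:1+\tau.
\]
Thus $h=-\Phi/\Phi'>0$ satisfies $h'(s)\to\tau$. Now $1/h(s)$ is the mean of the law proportional to $kp_ke^{-sk}$, and this law escapes to infinity because $\mu=\infty$. So $h(s)\to0$, and therefore $h(s)/s\to\tau$.

By \eqref{eq:eij} we have $\Psi'/\Psi\sim(e_{01}/e_{10})\Phi'/\Phi$, and by \eqref{eq:psi} the function $s\Psi'/\Psi$ is bounded near $0$. Hence $\tau>0$ and
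\[
-s\Phi'/\Phi\to1/\tau,\qquad-s\Psi'/\Psi\to\vartheta:=e_{01}/(e_{10}\tau)>0.
\]
So $\Phi$ and $\Psi$ vary regularly at $0$, with indices $-1/\tau$ and $-\vartheta$. Using \eqref{eq:psi} again, we get $b<2$ and $\chi(s)\to\alpha:=\vartheta/(2-b)\in\,]0,1]$.

As $\chi(s)=s(1-\varphi)'(s)/(1-\varphi(s))$, the function $1-\varphi$ varies regularly at $0$ with index $\alpha$. Then $\Phi(s)=\chi(s)(1-\varphi(s))/s$ has index $\alpha-1$. Hence $1-\alpha=1/\tau>0$, and Karamata's Tauberian theorem gives $(R_\alpha)$ with $0<\alpha<1$.

\emph{Step 3: condition \eqref{eq:D} holds.} The functions $\Phi$ and $\Phi\Psi$ are completely monotone, with indices $-(1-\alpha)$ and $-(1-\alpha+\vartheta)$ at $0$. Applying the monotone density theorem repeatedly in \eqref{eq:eij} gives
\[
\E[\beta^i]=\prod_{l=0}^{i-1}\frac{1-\alpha+l}{1-\alpha+\vartheta+l}.
\]
So $\beta$ has the law $\mathrm{Beta}(1-\alpha,\vartheta)$. In particular, it has no atom at $1$ and $\E[1/\beta]=\infty$.

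Choose $\eta>0$ with $\E[1/\beta;\beta\ge\eta]>J+1$. The number of components of size at least $\eta n$ is at most $1/\eta$. Its mean is $\E[n/K_n^*;K_n^*\ge\eta n]$, which exceeds $J+1$ for large $n$. Hence $\P(K_{(J+1)}\ge\eta n)\ge\eta$. Lemma~\ref{le:spread} now gives $Z_n=O(B_n)$. Since $\beta$ has no atom at $1$, Proposition~\ref{pro:D}~b) yields \eqref{eq:D}.
\end{proof}

\subsection{The mixture case and the complete phase diagram}

\begin{proof}[Proof of Theorem~\ref{te:diagram}]
By Karamata's theorem, $(R_\alpha)$ holds with $\alpha=\min(a-1,1)$. Since $\sum_{n/2\le k\le n}kp_k\le\mu(n)$, we have $p_n=O(\mu(n)/n^2)$. So i) and ii) follow from Proposition~\ref{pro:D}~c).

From now on let $b\ge2$. Then $H$ varies slowly. Considering $H(2x)-H(x)$ shows that $x^2q(x)=o(H(x))$.

\emph{Lower bound.} By slow variation, $\hat N(m)/m\convp0$. By \eqref{eq:elem}, $\P(S_\ell\ge\epsilon n)\le\ell/(\epsilon m)$. So there is a sequence $\epsilon_n\to0$ such that, with probability tending to one, $\hat N(m)\le\epsilon_nm$ and $S_{\hat N(m)-1}\le\epsilon_nn$.

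On this event, a tuple $\mathbf k$ of length $\ell$ arises as $\Xi_n(m)$ with probability $q_\ell\prod_ip_{k_i}/H(m)$, where the product omits the largest coordinate. That coordinate is $(1+o(1))n$. So the weight of $\mathbf k$ is $(1+o(1))A_n$ times this probability. Thus the weights on $\{\ell\le m/2\}$ dominate $(1-o(1))A_n$ times a part of the law of $\Xi_n(m)$ that has mass $1-o(1)$.

In view of Lemma~\ref{le:bulk}~c), it remains to show that
\begin{equation}\label{eq:upper}
Z_n\le(1+o(1))A_n\quad\text{if }a<2,\qquad Z_n\le(1+o(1))(A_n+B_n)\quad\text{if }a\ge2.
\end{equation}

\emph{Upper bound for $a>1$.} Let $H_j(x)=\sum_{\ell\le x}\ell q_\ell^{(j)}$. We claim that for all $j\ge0$ and $\epsilon>0$ there is $\delta\in\,]0,1[$ such that, for large $n$,
\begin{equation}\label{eq:ind}
Z_n^{(j)}([0,\delta m])\le\epsilon B_n^{(j)}+(1+\epsilon)p_nH_j(m).
\end{equation}
If $b-j<2$, then $j$ is good by Proposition~\ref{pro:D} applied to $q^{(j)}$, and \eqref{eq:ind} holds.

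Let $b-j\ge2$ and assume the claim for $j+1$. The function $H_j$ varies slowly, so $H_{j+1}(x)=o(xH_j(x))$. Apply \eqref{eq:key} with $y=\delta m$. Since $\sum_r\P(S_\ell=r)=1$, the first term is at most
\[
H_j(m)\max_{r\le\eta n}p_{n-r}\le(1+\epsilon/2)p_nH_j(m)
\]
for small $\eta$ and large $n$. Fix such an $\eta$, and let $\epsilon'\in\,]0,1[$. In the second term we have $\delta m\le(\delta/\eta)m(r)$. So for small $\delta$, the claim for $j+1$ bounds this term by
\[
C_\eta\big(\epsilon'B_n^{(j)}+p_nH_{j+1}(m)/m\big)=C_\eta\epsilon'B_n^{(j)}+o(p_nH_j(m)).
\]
Taking $\epsilon'$ small proves \eqref{eq:ind} by downward induction.

Now take $j=0$. If $a\ge2$, then $Z_n(]\delta m,\infty[)\sim B_n$, and \eqref{eq:upper} follows. If $1<a<2$, then $Z_n(]\delta m,\infty[)=O(B_n)$. In this case $np_nm\to\alpha(1-\alpha)$ by \eqref{eq:kar}, so
\[
\frac{B_n}{A_n}=\frac{m^2q(m)}{np_nm\,H(m)}\to0.
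\]
Again \eqref{eq:upper} follows.

\emph{Upper bound for $a=1$.} Here $m\P(X>n)\to1$ and $np_nm\to0$. We use~\cite[Thm.~1.1]{AB}, in the form given in~\cite[Sec.~2.1]{BKS}. It states that
\[
\P(S_\ell=n)\sim\ell p_n\P(X\le n)^\ell
\]
uniformly for $\ell np_n\to0$, and that $\P(S_\ell=n)\le C\ell p_n\P(X\le n)^\ell$ for all $\ell\ge1$ and large $n$. The first statement gives $Z_n([0,m])\le(1+o(1))A_n$. The second gives
\[
Z_n(]m,\infty[)\le Cp_n\sum_{\ell>m}\ell q_\ell e^{-\ell/(2m)}=O(p_nm^2q(m))=o(A_n).
\]
This proves \eqref{eq:upper} and the theorem.
\end{proof}

\end{document}
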